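\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\des}{\mathit{des}}
\newcommand{\maj}{\mathit{maj}}
\newcommand{\fm}{\mathit{fmaj}}
\newcommand{\len}{\mathit{len}}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\nega}{\mathit{neg}}
\newcommand{\M}{\overleftarrow{\mathrm{Min}}}
\newcommand{\m}{\overleftarrow{\mathrm{min}}}
\newcommand{\sg}{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fac}[thm]{Fact}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Colored Stirling Numbers and the Flag Major Index:\\
Short Proofs of the Regev--Roichman Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regev and Roichman realized generalized Stirling numbers of both kinds in
wreath products, showed that they form inverse matrices, and proved an
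equi-distribution theorem for signed permutations with prescribed right to
left minima. Short, self-contained proofs of the three theorems are given.
The recurrences follow from the fact that the letter of largest absolute
value, unless it is last, is a peak or a valley. The equi-distribution
follows from two moves of this letter, each of which raises the flag major
index by one.
\end{abstract}

\section{Introduction}

The subject of this note is the paper~\cite{RR} of Regev and Roichman, which
carries the Stirling numbers and a MacMahon type theorem from the symmetric
group to the wreath products $C_a\wr S_n$. We reprove the two theorems stated
in its introduction, and its main equi-distribution theorem, in full
generality. The proofs use only the definitions.

\medskip

For integers $a,d,r,\ell$, define $g(n,k)=g_{a,d,r,\ell}(n,k)$ by $g(0,0)=1$,
by $g(n,k)=0$ unless $0\le k\le n$, and by
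\[
g(n,k)=(an+dk-r)\,g(n-1,k)+\ell\,g(n-1,k-1)\qquad(n\ge1).
\]
Now let $a\ge1$, let $L\subseteq\{0,\dots,a-1\}$ be a set of colors, and put
$\ell=|L|$. The number $\m_L$ of $L$-colored right to left minima and the
number $\des_L$ of $L$-descents (Definition~\ref{stats}) determine the sets
\begin{align*}
A_L(n,k)&:=\{\sg\in C_a\wr S_n\mid \m_L(\sg)=k\},\\
B_L(n,k)&:=\{\sg\in C_a\wr S_n\mid \des_L(\sg)=\m_L(\sg)=k\}.
\end{align*}

\begin{thm}\label{T1} {\rm(\cite[Theorem 1.1]{RR}; see Section~\ref{stir}.)}
For all $n\ge0$ and all $k$,
\[
\#A_L(n,k)=g_{a,0,\ell,\ell}(n,k),\qquad
\#B_L(n,k)=g_{0,a,\ell-a,\ell}(n,k).
\]
\end{thm}

After normalization, each of these arrays determines the other.

\begin{thm}\label{T2} {\rm(\cite[Theorem 1.2]{RR}; see Section~\ref{dual}.)}
Let $\ell\ge1$ and
\[
s(n,k):=(-1)^{n-k}\ell^{-n}\,\#A_L(n,k),\qquad
S(n,k):=\ell^{-n}\,\#B_L(n,k).
\]
For every $N$, the matrices $(s(n,k))_{0\le n,k\le N}$ and
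$(S(n,k))_{0\le n,k\le N}$ are inverse to each other.
\end{thm}

The third theorem concerns $B_n=C_2\wr S_n$. Here $\M_0$ and $\M_1$ record the
right to left minima that carry a plus sign and a minus sign, respectively.

\begin{thm}\label{T3}
{\rm(\cite[Theorems 7.1 and 7.3]{RR}; see Section~\ref{eqd}.)}
If $f$ is either the flag major index or the length, then
\[
\sum_{\sg\in B_n}q^{f(\sg)}\prod_{i\in\M_0(\sg)}x_i\prod_{i\in\M_1(\sg)}t_i
=\prod_{i=1}^n\bigl(x_i+q+q^2+\cdots+q^{2i-2}+q^{2i-1}t_i\bigr).
\]
In particular, the two statistics are equi-distributed over the signed
permutations with prescribed $\M_0$ and $\M_1$.
\end{thm}

As in~\cite{RR}, permutations are built by inserting the largest letter. For
Theorem~\ref{T1} the point is that, except in the last position, the effect
of an insertion on $\des_L$ and $\m_L$ does not depend on the color. One short
lemma then gives both recurrences. It replaces the canonical words and
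Lemmas 4.10 and 6.1--6.4 of~\cite{RR}. Theorem~\ref{T2} is obtained
in~\cite{RR} from a factorization into Stirling and Pascal matrices, together
with a passage to the limit. We use instead the classical change of basis
behind generalized Stirling numbers~\cite{Com,HS}; no novelty is claimed for
this step.

\medskip

The difficulty in Theorem~\ref{T3} is to show that the $2n$ insertions of
$\pm n$ raise the flag major index by $0,1,\dots,2n-1$. In~\cite{RR} this is
deduced from the shuffle theorem of Garsia and Gessel~\cite{GG}. The one-letter
case of that theorem goes back to Gupta~\cite{Gu}. Its direct
proofs~\cite{HLR,No,Col} treat descent and ascent positions separately,
compute the increment at each position, and check that every value occurs
once. A different route is the transformation of signed words of Foata and
Han~\cite{FH}, which preserves further statistics as well.

Our proof computes the increment only in the last position. Two moves, each
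worth exactly one, lead from ``$n$ last'' to ``$-n$ last'', and counting the
steps shows that no insertion is missed. Each move has a history. The first
appears as an identity between increments in~\cite[Section 3]{No}. The second
is Sch\"utzenberger's promotion~\cite{Sch} on a zigzag poset; it realizes the
one-letter case of the shuffle-compatibility of the descent set, for which
see~\cite{GZ,BS}. Alternating the two moves and counting the steps appears to
be new.

\medskip

Sections~\ref{prel} and~\ref{stat} contain the definitions and the basic
lemma. Sections~\ref{stir}, \ref{eqd} and~\ref{dual} prove
Theorems~\ref{T1}, \ref{T3} and~\ref{T2}, in that order. The standard formula
for the length in $B_n$ is verified in an appendix.

\section{Preliminaries}\label{prel}

\noindent{\bf Colored permutations.}
Let $\alpha$ generate the cyclic group $C_a$. We write an element of
$C_a\wr S_n$ as a word $\sg=[\alpha^{c_1}j_1,\dots,\alpha^{c_n}j_n]$, where
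$[j_1,\dots,j_n]\in S_n$ and $0\le c_i\le a-1$. The $i$-th letter has
\emph{absolute value} $j_i$ and \emph{color} $c_i$. For $n=0$ there is only the
empty word.

\medskip

\noindent{\bf Parents and children.}
Deleting from $\sg$ the letter of absolute value $n$ leaves its \emph{parent}
$w\in C_a\wr S_{n-1}$. We call $\sg$ a \emph{child} of $w$, and the deleted
letter the \emph{new letter}. Each $w$ has $an$ children, one for each choice
of position and color of the new letter.

\medskip

\noindent{\bf Signed permutations.}
For $a=2$ we have $\alpha=-1$, so the letters are integers. The \emph{length}
$\len(\sg)$ is the least number of steps leading from $[1,\dots,n]$ to $\sg$,
where a step exchanges two adjacent letters or changes the sign of the first
one. The \emph{flag major index}~\cite{AR} is
$\fm(\sg):=2\maj(\sg)+\nega(\sg)$. Here $\nega(\sg)$ counts the negative
letters, and $\maj(\sg)$ is the sum of all $i\in\{1,\dots,n-1\}$ with
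$\sg(i)>\sg(i+1)$.

\section{Minima and Descents under Insertion}\label{stat}

\begin{df}\label{stats}\rm
Let $\sg=[\alpha^{c_1}j_1,\dots,\alpha^{c_n}j_n]$.
\begin{enumerate}
\item $\M_L(\sg)$ is the set of those $j_i$ for which $c_i\in L$ and $j_i<j_h$
for all $h>i$. Its size is $\m_L(\sg)$. We abbreviate $\M_{\{u\}}$ to $\M_u$.
\item The \emph{signed word} of $\sg$ is $y_0y_1\cdots y_n$, where $y_0=0$,
$y_i=-j_i$ if $c_i\in L$, and $y_i=j_i$ otherwise. The number of its descents,
that is, of $i\in\{0,\dots,n-1\}$ with $y_i>y_{i+1}$, is $\des_L(\sg)$.
\end{enumerate}
\end{df}

These are the statistics of~\cite[Section 4]{RR}, because the order $<_L$ used
there compares $0$ and the letters of $\sg$ exactly as the integers $y_i$ are
compared.

Since the new letter has the largest absolute value, we have the following.

\begin{fac}\label{F}
Let $\sg\in C_a\wr S_n$ be a child of $w$, with its new letter in position $p$.
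\begin{enumerate}
\item If $p=n$ and the new letter has its color in $L$, then
$\M_L(\sg)=\M_L(w)\cup\{n\}$. Otherwise $\M_L(\sg)=\M_L(w)$.
\item If $p<n$, then $y_p=\pm n$ is a peak or a valley of the signed word.
Thus exactly one of $p-1$ and $p$ is a descent: $p$ if $y_p=n$, and $p-1$ if
$y_p=-n$.
\end{enumerate}
\end{fac}

\begin{lem}\label{step}
Let $w\in C_a\wr S_{n-1}$ and $d=\des_L(w)$. In passing from $w$ to a child,
the pair $(\des_L,\m_L)$ grows by $(1,1)$ for $\ell$ children, by $(0,0)$ for
$ad+a-\ell$ children, and by $(1,0)$ for all the others.
\end{lem}

\noindent{\bf Proof.}
A new letter placed last gives $(1,1)$ for the $\ell$ colors in $L$, and $(0,0)$
for the other $a-\ell$. Placed elsewhere, it separates two adjacent entries of
the signed word of $w$, and by Fact~\ref{F} it leaves exactly one descent
between them, whatever its color. This gives $(0,0)$ in the $d$ places which
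already had a descent, and $(1,0)$ in the rest. \qed

\section{Colored Stirling Numbers of Both Kinds}\label{stir}

\noindent{\bf Proof of Theorem~\ref{T1}.}
The case $n=0$ is clear, and both sets are empty unless $0\le k\le n$. By
Lemma~\ref{step}, $\m_L$ grows by one for $\ell$ of the $an$ children and is
unchanged for the others. Hence
\begin{equation}\label{recA}
\#A_L(n,k)=(an-\ell)\,\#A_L(n-1,k)+\ell\,\#A_L(n-1,k-1).
\end{equation}
The difference $\des_L-\m_L$ is zero on the empty word and, by the same lemma,
never decreases from parent to child. So it vanishes on a child if and only if
it vanishes on the parent and the increment is $(0,0)$ or $(1,1)$. Hence
\begin{equation}\label{recB}
\#B_L(n,k)=(ak+a-\ell)\,\#B_L(n-1,k)+\ell\,\#B_L(n-1,k-1).
\end{equation}
These are the recurrences defining $g_{a,0,\ell,\ell}$ and
$g_{0,a,\ell-a,\ell}$. \qed

\section{Equi-distribution over Signed Permutations}\label{eqd}

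Here $a=2$. For $L=\{1\}$ the signed word of $\sg$ is just $\sg$ preceded by
$0$. A descent at $0$ would add nothing to $\maj$.

\begin{lem}\label{chain}
Let $f$ be $\fm$ or $\len$, and let $w\in B_{n-1}$. The children of $w$ can be
listed as
\[
\sg_0=[w,n],\ \ \sg_1,\ \dots,\ \sg_{2n-2},\ \ \sg_{2n-1}=[w,-n]
\]
in such a way that $f(\sg_j)=f(w)+j$ for all $j$.
\end{lem}

\noindent{\bf Proof.}
Let $f=\fm$. We claim that from every child $\sg\ne[w,-n]$ one can move to a
child whose flag major index is larger by exactly one.

\smallskip

\emph{If $\sg$ contains $-n$, change it to $n$.} This letter is not last, so by
Fact~\ref{F}.2 one descent moves one place to the right. Thus $\maj$ gains one
and $\nega$ loses one.

\smallskip

\emph{If $\sg$ contains $n$, let it sink to $-n$.} That is, regard this letter
as a real number $z$ decreasing from $n$ to $-n$. Whenever $z$ reaches the value
$b$ of a letter of $w$ standing next to it, exchange the two and continue. An
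exchange turns $(b+\varepsilon,b)$ into $(b,b-\varepsilon)$, or
$(b,b+\varepsilon)$ into $(b-\varepsilon,b)$, with $\varepsilon>0$ small, so it
preserves the relative order of all $n$ entries. Passing the value of a
non-adjacent letter does not affect descents either. Deleting $z$ always
leaves $w$. We therefore end at a child of $w$ with the same $\maj$ and one
more negative letter. This proves the claim.

\smallskip

Start at $[w,n]$ and keep moving. Since $\fm$ increases, no child is repeated,
so the walk ends, and it can end only at $[w,-n]$. By definition,
\[
\fm([w,n])=\fm(w),\qquad \fm([w,-n])=\fm(w)+2(n-1)+1.
\]
The walk thus has $2n-1$ steps, and visits all $2n$ children.

\smallskip

For $f=\len$ use the formula
\begin{equation}\label{length}
\len(\sg)=\inv(\sg)+\sum_{\sg(i)<0}|\sg(i)|,
\end{equation}
where $\inv(\sg)$ counts the pairs $i<h$ with $\sg(i)>\sg(h)$ (see the
appendix). For $0\le j\le n-1$, inserting $n$ with $j$ letters on its right adds
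$j$, and inserting $-n$ with $j$ letters on its left adds $n+j$. \qed

\begin{exa}\rm
For $w=[2,-1]$, the walk
\[
[2,-1,3]\to[2,-3,-1]\to[2,3,-1]\to[-3,2,-1]\to[3,2,-1]\to[2,-1,-3]
\]
has flag major indices $3,4,5,6,7,8$.
\end{exa}

\noindent{\bf Proof of Theorem~\ref{T3}.}
By Fact~\ref{F}.1, the child $\sg_0$ adds $n$ to $\M_0(w)$, the child
$\sg_{2n-1}$ adds $n$ to $\M_1(w)$, and there are no other changes in these two
sets. By Lemma~\ref{chain}, the terms of the children of $w$ therefore add up
to the term of $w$ multiplied by
\[
x_n+q+q^2+\cdots+q^{2n-2}+q^{2n-1}t_n .
\]
Sum over $w\in B_{n-1}$ and use induction, starting from the empty word. \qed

\section{Duality of the Two Systems}\label{dual}

\noindent{\bf Proof of Theorem~\ref{T2}.}
Put $\rho_i=(ai-\ell)/\ell$ and $p_n(x)=(x-\rho_1)\cdots(x-\rho_n)$, with
$p_0=1$. Recurrences (\ref{recA}) and~(\ref{recB}) become
\begin{align*}
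s(n,k)&=s(n-1,k-1)-\rho_n\,s(n-1,k),\\
S(n,k)&=S(n-1,k-1)+\rho_{k+1}\,S(n-1,k).
\end{align*}
Since $p_n=(x-\rho_n)p_{n-1}$ and $xp_k=p_{k+1}+\rho_{k+1}p_k$, induction on $n$
gives
\[
p_n(x)=\sum_{k=0}^n s(n,k)\,x^k,\qquad x^n=\sum_{k=0}^n S(n,k)\,p_k(x).
\]
So the two matrices are the transition matrices, in opposite directions,
between the bases $1,x,\dots,x^N$ and $p_0,\dots,p_N$ of the polynomials of
degree at most $N$. \qed

\section{Appendix: The Length Formula}

Formula~(\ref{length}) is standard~\cite[Section 8.1]{BB}, and is needed only
for the case $f=\len$. Let $\lambda(\sg)$ denote its right-hand side.
Exchanging two adjacent letters changes $\lambda$ by $\pm1$, and lowers it when
they form a descent. Replacing a first letter $j>0$ by $-j$ removes $j-1$
inversions and adds $j$ to the sum, so it raises $\lambda$ by one. Hence every
step changes $\lambda$ by $\pm1$, and some step lowers it unless
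$0<\sg(1)<\cdots<\sg(n)$. In that case $\sg$ is the identity and
$\lambda(\sg)=0$. It follows that $\lambda=\len$. \qed

\end{document}
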